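\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\up}{\overline r}
\newcommand{\low}{\underline r}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{A short proof of the variational principle\\ for permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Kenyon, Kr\'al', Radin and Winkler that permutations with prescribed pattern densities are counted, to exponential order, by the largest entropy of a permuton with those densities. We prove the underlying large deviations theorem as well. The main step computes the mean of a random permanent and then sorts its rows and columns. No multinomial estimates, Riemann sums for the entropy, or results from large deviations theory are needed.
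\end{abstract}

\section{Introduction}

This note is about counting permutations with prescribed pattern densities. Say that $k$ points of the plane, with no ties in either coordinate, \emph{induce} $\tau\in S_k$ if the point with the $i$th smallest abscissa has the $\tau(i)$th smallest ordinate. The \emph{density} of the pattern $\tau$ in $\sigma\in S_n$ is the fraction of the $k$-element subsets of $\{(i,\sigma(i))\}_{i\le n}$ that induce $\tau$. For instance, $132$ has density $1/4$ in $2413$.

Kenyon, Kr\'al', Radin and Winkler \cite{KKRW} reduced the asymptotic count of permutations with finitely many given densities to an optimization problem over limit objects called permutons. Their result rests on a large deviations theorem due to Trashorras \cite{Tr}, which has been reproved and extended several times \cite{Mu,KKRW,BDMW}; see \cite{BFW} for a recent survey. Our aim is to prove both theorems directly. We first fix notation.

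Let $Q=[0,1]^2$, with Lebesgue measure $\lambda$. A \emph{permuton} is a Borel probability measure on $Q$ both of whose marginals are uniform. The permutons form a weakly closed set of probability measures on $Q$, and hence a compact metrizable space $\Gamma$. (This topology is also given by the rectangle metric used in \cite{KKRW}; see \cite{HKMRS}.) A permutation $\sigma\in S_n$ is represented by the permuton $\gamma_\sigma$ that spreads mass $1/n$ evenly over each of the $n$ squares $Q_{i,\sigma(i)}$, where
\[
Q_{i,j}=\Big[\frac{i-1}n,\frac in\Big]\times\Big[\frac{j-1}n,\frac jn\Big].
\]

For $\tau\in S_k$ and $\gamma\in\Gamma$, let $\rho_\tau(\gamma)$ be the probability that $k$ independent points with law $\gamma$ induce $\tau$. The boundary of this event in $Q^k$ consists of tuples with a tie, and these have probability zero under every permuton. By the portmanteau theorem, $\rho_\tau$ is therefore continuous on $\Gamma$.

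\subsection{Results}

Theorem~\ref{thm:ldp} below is the large deviations theorem and Theorem~\ref{thm:var} is the variational principle. The statements are known, and what we contribute is the proof.

The idea is to compare permutations with $n$ independent points $(X_i,Y_i)$ of the square. For the upper bound the points are uniform. If $f$ is continuous and $\int e^f\dd\lambda\le1$, then the permanent of the matrix $(e^{f(X_i,Y_j)})_{i,j\le n}$ has mean at most $n!$. Sorting the $X_i$ and the $Y_j$ leaves the permanent unchanged, and puts them close to $1/n,2/n,\dots,1$. Thus
\[
\sum_{\sigma\in S_n}\exp\Big(n\int f\dd\gamma_\sigma\Big)\le n!\,e^{o(n)}.
\]
Taking $f$ close to the logarithm of the density of a permuton $\gamma$ bounds the number of permutations near $\gamma$. For the lower bound the points are drawn from $\gamma$ itself, and the law of large numbers shows that they must induce many different permutations near $\gamma$.

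Beyond basic measure theory, we use only the strong law of large numbers and the Glivenko--Cantelli theorem. The latter says that the empirical distribution function of an i.i.d.\ real sample converges uniformly, almost surely, to the true one.

\subsection{Comparison with earlier proofs}

The following points locate the argument in the literature.

\begin{enumerate}
\item The proofs in \cite{Mu} and \cite{KKRW} count the permutations with a given number of points in each cell of a coarse grid, apply Stirling's formula, and then refine the grid. In \cite{KKRW} this calls for a matrix rounding lemma and a three-case analysis of Riemann sums for the entropy. We never count by cells, and a single truncation treats finite entropy, infinite entropy and singular permutons together.

\item The proofs in \cite{Tr} and \cite{BDMW} are the closest to ours, and apply in more general settings than the one considered here. Both start from a form of Sanov's theorem for independent points. Trashorras transfers it to permutations by a coupling based on optimal matchings; the sorting in Lemma~\ref{lem:sort} is a one-dimensional version of that idea. Borga, Das, Mukherjee and Winkler use a contraction argument, which gives the rate as an infimum over measures with non-uniform marginals that must then be evaluated. The permanent bound lets us estimate exponential moments on $S_n$ itself, so that we need neither Sanov's theorem nor a transfer of it.

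\item The ingredients are classical. Bounding above by exponential moments and below by a change of measure is Cram\'er's method; see \cite{DZ}. Lemma~\ref{lem:test} is one half of the Donsker--Varadhan formula \cite[Lemma 1.4.3]{DE}, and we include its proof. That permutations sampled from $\gamma$ converge to $\gamma$, which we also reprove, is shown in \cite{HKMRS}. Averaging over the rearrangements of one coordinate is used for the Mallows model in \cite{SW}, and the random permanent above is studied in \cite{HLP} in connection with Schr\"odinger bridges.
\end{enumerate}

\section{Variational principle}

The \emph{entropy} of a permuton $\gamma$ with density $g$ is
\[
H(\gamma)=-\int_Q g\log g\dd\lambda\in[-\infty,0],
\]
with $0\log0=0$. A permuton without a density has entropy $-\infty$. For $\Lambda\subset\Gamma$, write $\Lambda_n=\{\sigma\in S_n:\gamma_\sigma\in\Lambda\}$, and define the upper and lower rates
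\[
\up(\Lambda)=\limsup_{n\to\infty}\frac1n\log\frac{|\Lambda_n|}{n!},
\qquad
\low(\Lambda)=\liminf_{n\to\infty}\frac1n\log\frac{|\Lambda_n|}{n!}.
\]
We take $\log 0$, and the supremum or maximum of the empty set, to be $-\infty$.

\begin{theorem}[\cite{Tr}]\label{thm:ldp}
The entropy $H$ is upper semicontinuous on $\Gamma$, and:
\begin{enumerate}
\item every closed $\Lambda\subset\Gamma$ satisfies $\up(\Lambda)\le\sup_\Lambda H$;
\item every open $\Lambda\subset\Gamma$ satisfies $\low(\Lambda)\ge\sup_\Lambda H$.
\end{enumerate}
\end{theorem}

We prove this in Section~\ref{sec:ldp}. Now fix patterns $\tau_1,\dots,\tau_k$ and real numbers $\alpha=(\alpha_1,\dots,\alpha_k)$, and set
\[
d(\gamma)=\max_{1\le j\le k}|\rho_{\tau_j}(\gamma)-\alpha_j|,\qquad
\Lambda^\alpha=\{d=0\},\qquad
\Lambda^{\alpha,\eps}=\{d<\eps\}.
\]

\begin{theorem}[\cite{KKRW}]\label{thm:var}
We have
\[
\lim_{\eps\downarrow0}\lim_{n\to\infty}\frac1n\log\frac{|\Lambda_n^{\alpha,\eps}|}{n!}
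=\max_{\gamma\in\Lambda^\alpha}H(\gamma).
\]
More precisely, the maximum is attained whenever $\Lambda^\alpha\neq\emptyset$. The identity holds, with no restriction on $\eps$, when the inner limit is read as either $\liminf$ or $\limsup$, and these two agree for all but countably many $\eps$.
\end{theorem}

In \cite{KKRW} both theorems are written with plain limits in $n$. The arguments there bound upper and lower limits, and we have made that reading explicit. We do not claim that the inner limit exists at the exceptional values of $\eps$.

Write $s(\alpha)$ for the maximum in Theorem~\ref{thm:var}. When it is finite, the maximizers describe the shape of a typical constrained permutation.

\begin{corollary}\label{cor:shape}
Suppose $s(\alpha)>-\infty$, and let $W\subset\Gamma$ be an open set containing every maximizer of $H$ on $\Lambda^\alpha$. For each sufficiently small $\eps>0$, the fraction of $\sigma\in\Lambda_n^{\alpha,\eps}$ with $\gamma_\sigma\notin W$ tends to zero exponentially fast in $n$.
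\end{corollary}

One may equally well constrain the pattern densities of $\sigma$ in place of those of $\gamma_\sigma$. For a pattern of length $\ell$ the two differ by at most $\binom\ell2/n$, which bounds the probability that two of $\ell$ points drawn from $\gamma_\sigma$ fall in the same square. For large $n$, the resulting set of permutations therefore lies between $\Lambda_n^{\alpha,\eps/2}$ and $\Lambda_n^{\alpha,2\eps}$.

\section{Proof of Theorem~\ref{thm:var}}

Given Theorem~\ref{thm:ldp}, only compactness is needed.

\begin{proof}[Proof of Theorem~\ref{thm:var}]
Since $d$ is continuous, $\Lambda^\alpha$ is compact. If it is nonempty, the upper semicontinuous function $H$ attains a maximum on it. For $\eps\ge0$ let
\[
m(\eps)=\sup\{H(\gamma):d(\gamma)\le\eps\},
\]
so that $m$ is nondecreasing and $m(0)=s(\alpha)$. Applying Theorem~\ref{thm:ldp} to the open set $\{d<\eps\}$ and the closed set $\{d\le\eps\}$ gives
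\begin{equation}\label{eq:squeeze}
m(\eps')\le\low(\Lambda^{\alpha,\eps})\le\up(\Lambda^{\alpha,\eps})\le m(\eps)
\qquad(0\le\eps'<\eps).
\end{equation}
If $t>m(0)$, the compact sets $\{d\le\eps,\ H\ge t\}$ decrease to the empty set as $\eps\downarrow0$. One of them is therefore empty, and $m(\eps)\le t$ for all small $\eps$. Hence $m(\eps)\to m(0)$, and \eqref{eq:squeeze} with $\eps'=0$ shows that both rates tend to $s(\alpha)$.

Letting $\eps'\uparrow\eps$ in \eqref{eq:squeeze} shows that the two rates agree wherever the monotone function $e^{m}$ is continuous. This excludes only countably many $\eps$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:shape}]
The set $\Lambda^\alpha\setminus W$ is compact and contains no maximizer, so there is a real $t<s(\alpha)$ with $H<t$ on it. As above, the compact set $\{d\le\eps,\ H\ge t\}\setminus W$ is empty for small $\eps$. For such $\eps$, Theorem~\ref{thm:ldp} gives
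\[
\up(\{d\le\eps\}\setminus W)\le t<s(\alpha)\le\low(\Lambda^{\alpha,\eps}).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:ldp}}\label{sec:ldp}

We use two lemmas, one about sorting and one about entropy.

Let $(X_1,Y_1),(X_2,Y_2),\dots$ be independent points drawn from any one permuton. For each $n$, sort the two coordinates of the first $n$ points separately, obtaining (almost surely without ties)
\[
X_{(1)}<\dots<X_{(n)}\qquad\text{and}\qquad Y_{(1)}<\dots<Y_{(n)}.
\]

\begin{lemma}\label{lem:sort}
For every continuous $f:Q\to\mathbb R$, almost surely
\[
\Delta_n:=\max_{\sigma\in S_n}\Big|\frac1n\sum_{i=1}^nf(X_{(i)},Y_{(\sigma(i))})-\int f\dd\gamma_\sigma\Big|\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
The $X_i$ are independent and uniform, and their empirical distribution function equals $i/n$ at $X_{(i)}$. By the Glivenko--Cantelli theorem, $\max_i|X_{(i)}-i/n|\to0$ almost surely. The same holds for the $Y_{(j)}$. Since $f$ is uniformly continuous, $f(X_{(i)},Y_{(j)})$ differs from the average of $f$ over $Q_{i,j}$ by $o(1)$, uniformly in $i$ and $j$. Put $j=\sigma(i)$ and average over $i$.
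\end{proof}

\begin{lemma}\label{lem:test}
If $H(\gamma)<t$, there is a continuous $f:Q\to\mathbb R$ with
\begin{equation}\label{eq:test}
\int e^f\dd\lambda<1\qquad\text{and}\qquad\int f\dd\gamma>-t.
\end{equation}
\end{lemma}

\begin{proof}
Let $g$ be the density of the absolutely continuous part of $\gamma$, redefined to be $+\infty$ on a $\lambda$-null Borel set carrying the singular part. Then $\int g\dd\lambda\le1$. The negative part of $\log g$ is $\gamma$-integrable because $u\log u\ge-1/e$, and $\int\log g\dd\gamma=-H(\gamma)$ whether or not $\gamma$ has a density. For $M\ge1$ consider the bounded function
\[
h=\log\big(\min(g,M)+1/M\big)-1/M.
\]
We have $\int e^h\dd\lambda\le(1+1/M)e^{-1/M}<1$. By monotone convergence,
\[
\int h\dd\gamma\ge\int\log\min(g,M)\dd\gamma-\frac1M\longrightarrow-H(\gamma)>-t
\qquad(M\to\infty).
\]
So $h$ satisfies \eqref{eq:test} for some $M$. Now approximate $h$ in $L^1(\gamma+\lambda)$ by continuous functions, truncated to lie between $\inf h$ and $\sup h$. The exponential is Lipschitz on this interval, so both strict inequalities persist for a close enough approximation.
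\end{proof}

We can now count the permutations near a given permuton.

\begin{proposition}\label{prop:local}
Let $\gamma$ be a permuton.
\begin{enumerate}
\item[(a)] If $H(\gamma)<t$, some open neighborhood $U$ of $\gamma$ has $\up(U)\le t$.
\item[(b)] Every open neighborhood $U$ of $\gamma$ has $\low(U)\ge H(\gamma)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Take $f$ from Lemma~\ref{lem:test} and let $U=\{\mu\in\Gamma:\int f\dd\mu>-t\}$, an open set containing $\gamma$. Draw the points $(X_i,Y_i)$ from $\lambda$, so that all their coordinates are independent, and consider the permanent
\[
P_n=\sum_{\sigma\in S_n}\prod_{i=1}^ne^{f(X_i,Y_{\sigma(i)})}.
\]
Each term has mean $(\int e^f\dd\lambda)^n<1$, so $\E P_n\le n!$. A permanent is unchanged by reordering its rows and its columns. Sorting them, and then keeping only the terms with $\sigma\in U_n$, gives
\[
P_n=\sum_{\sigma\in S_n}\exp\Big(\sum_{i=1}^nf(X_{(i)},Y_{(\sigma(i))})\Big)\ge|U_n|\,e^{-n(t+\Delta_n)}.
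\]
Fix $\delta>0$. By Lemma~\ref{lem:sort}, for large $n$ we have $\Delta_n\le\delta$ with probability at least $1/2$. Taking expectations yields $n!\ge\frac12|U_n|e^{-n(t+\delta)}$. Thus $\up(U)\le t+\delta$ for every $\delta>0$.

\medskip
(b) We may assume that $H(\gamma)$ is finite. Then $\gamma$ has a density $g$, and $\log g$ is $\gamma$-integrable with mean $-H(\gamma)$. Draw the points $(X_i,Y_i)$ from $\gamma$, and let $\sigma_n$ be the permutation induced by the first $n$ of them. These $n$ points are exactly the points $(X_{(i)},Y_{(\sigma_n(i))})$. So Lemma~\ref{lem:sort} and the law of large numbers give $\int f\dd\gamma_{\sigma_n}\to\int f\dd\gamma$ almost surely, for each continuous $f$. Letting $f$ run over a countable dense subset of $C(Q)$ shows that $\gamma_{\sigma_n}\to\gamma$ almost surely.

Fix $t<H(\gamma)$. Let $E_n\subset Q^n$ be the set of tuples $(z_1,\dots,z_n)$ that induce a member of $U_n$ and satisfy $\prod_ig(z_i)\le e^{-tn}$. By the previous paragraph and the law of large numbers for $\log g$, we have $\gamma^{\otimes n}(E_n)\to1$. On the other hand, permuting the $n$ ordinates preserves volume in $Q^n$, so each $\sigma\in S_n$ is induced by a set of tuples of volume $1/n!$. Therefore
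\[
\gamma^{\otimes n}(E_n)=\int_{E_n}\prod_{i=1}^ng(z_i)\dd\lambda^{\otimes n}\le e^{-tn}\,\frac{|U_n|}{n!}.
\]
Thus $\low(U)\ge t$ for every $t<H(\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ldp}]
The bound for open sets is part (b) of Proposition~\ref{prop:local}.

If $\Lambda$ is closed and $t>\sup_\Lambda H$, then by part (a) and compactness $\Lambda$ is covered by finitely many sets of upper rate at most $t$. Hence $\up(\Lambda)\le t$, which gives the bound for closed sets.

Finally, suppose $H(\gamma)<t$ and take $U$ as in part (a). By part (b), every $\mu\in U$ satisfies $H(\mu)\le\low(U)\le\up(U)\le t$. So $H$ is upper semicontinuous.
\end{proof}

\end{document}
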